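\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fk}{\mathfrak}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{M}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Eu}{\operatorname{Eu}}
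\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title{Chern classes for spherical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brion's formula writes the class of an orbit closure of a spherical subgroup in a flag variety as a positive sum of Schubert classes, indexed by Weyl group elements called atoms. That class is only the leading term of the Chern--Schwartz--MacPherson class of the orbit. We prove that the whole class is Schubert positive, for every spherical subgroup of every complex reductive group. We also prove that the class of a Borel orbit in any spherical variety is equivariantly effective. For symmetric subgroups, we show that each coefficient counts zeros of vector fields, and we use atoms to determine exactly which coefficients are nonzero. As an application, we prove the nonequivariant part of a conjecture of Graham, Jeon, and Larson on Chern--Mather classes for all orbit closures with irreducible characteristic cycle. We show that their conjecture is false in general.
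\end{abstract}

\section{Introduction}

Let $G$ be a connected complex reductive group, with Borel subgroup $B$, maximal torus $T\subset B$, and Weyl group $W$. A closed subgroup $H\subset G$ is \emph{spherical} if it has finitely many orbits in the flag variety $G/B$. We study a characteristic class of these orbits, which takes only a few lines to define. Given an orbit $\cO$, choose a smooth projective variety $M$ containing $\cO$ as the complement of a simple normal crossing divisor $D$, such that the inclusion of $\cO$ extends to a morphism $\pi:M\to G/B$. The \emph{Chern--Schwartz--MacPherson (CSM) class} of $\cO$ is
\[
\csm(\cO)=\pi_*\bigl(c(T_M(-\log D))\cap[M]\bigr)\in \sH_*(G/B).
\]
It does not depend on $M$. Its term of top dimension is the fundamental class $[\overline\cO]$, and its term of dimension zero is the Euler characteristic of $\cO$.

Let $\ell$ be the length function on $W$ and let $w_0$ be the longest element. We index Schubert varieties so that $X_w=\overline{Bw_0wB}/B$ has codimension $\ell(w)$. Our subject is the family of integers $a_w(\cO)$ in the expansion
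\begin{equation}\label{aw-eq}
\csm(\cO)=\sum_{w\in W}a_w(\cO)\,[X_w].
\end{equation}

\subsection{Motivation}

The leading coefficients in \eqref{aw-eq} are well understood. Brion \cite{Brion2001} proves that
\begin{equation}\label{brion-eq}
[\overline\cO]=\sum_{w\in\cA(\cO)}2^{d_\cO(w)}[X_w]
\end{equation}
for some set $\cA(\cO)\subset W$ and integers $d_\cO(w)\geq0$, both read off from the paths in a weak order on orbits. The elements of $\cA(\cO)$ are the \emph{atoms} of $\cO$. For symmetric subgroups they have been described explicitly in type A \cite{CJW,HMP}, then by Hamaker and Marberg in types B and C \cite{HM}, and then by Marberg in all classical types \cite{Marberg}.

The weak order computes the other coefficients too (Proposition~\ref{signed-prop}), but through a sum with many negative terms. Whether any positivity survives has been studied mainly for $H=B$, where the orbits are Schubert cells. Aluffi and Mihalcea \cite{AM1,AM2} conjectured that it does. Huh \cite{Huh2016} proved this for Grassmannians, and Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS} proved it for all flag varieties. For symmetric subgroups, Graham, Jeon, and Larson \cite{GJL} have recently conjectured positivity for the closely related Chern--Mather classes of orbit closures, and have checked an example.

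Neither of the proofs just cited applies to a general spherical subgroup. Huh needs a compactification $M$ that itself has finitely many orbits. These are available only in special cases, such as the classical cominuscule Schubert varieties \cite{LSY}. The proof in \cite{AMSS} uses the fact that the CSM class of a Schubert cell agrees up to signs with its Segre--MacPherson class. This already fails for the dense orbit of $\SO_2$ in $\PP^1$, where the two classes are $[\PP^1]$ and $[\PP^1]-2[\mathrm{pt}]$.

\subsection{Outline of results}

Our main theorem extends the positivity in \eqref{brion-eq} to all degrees. It is part of Theorem~\ref{flag-pos-thm}, which also has an equivariant statement.

\begin{theorem}\label{intro1}
If $H\subset G$ is any spherical subgroup and $\cO$ is any $H$-orbit in $G/B$, then $a_w(\cO)\geq0$ for all $w\in W$. The CSM classes of the $H$-orbits in each partial flag variety $G/P$ are likewise Schubert positive.
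\end{theorem}

There is a companion result for \emph{spherical varieties}, that is, normal irreducible $G$-varieties with finitely many $B$-orbits. We take all varieties to be quasi-projective. The following is proved in Section~\ref{sphvar-sect}.

\begin{theorem}\label{intro2}
If $\cO$ is a $B$-orbit in a spherical variety $Y$, then its $T$-equivariant CSM class can be written as $\sum_{\cP}f_\cP\,[\overline\cP]$, where $\cP$ runs over the $B$-orbits in $Y$ and each $f_\cP$ is a polynomial in the simple roots with nonnegative integer coefficients.
\end{theorem}

This covers wonderful compactifications and the spaces of symmetric and skew-symmetric matrices, among others. The special case $Y=G/P$ is the equivariant statement predicted in \cite{AM2}.

For symmetric subgroups we can say much more. Let $K$ be the identity component of the fixed group of an involution of $G$, and let $\cO$ be a $K$-orbit in $G/B$. Choose $x\in\cO$ and a maximal torus $S$ of its stabilizer in $K$. Let $F$ be the connected component of the fixed locus $(G/B)^S$ that contains $x$. This is the flag variety of a Levi subgroup. Define $\cB(\cO)$ to be the set of $w\in W$ for which $[X_w]$ appears in $[F]$. Write $\leq$ for the Bruhat order and $\leq_L$ for the left weak order, so that $w\leq_Lv$ means $\ell(vw^{-1})=\ell(v)-\ell(w)$. The next statement combines Theorems~\ref{count-thm} and \ref{support-thm} with Corollary~\ref{lc-cor}.

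\begin{theorem}\label{intro3}
Let $\cO$ be a $K$-orbit in $G/B$.
\begin{enumerate}
\item[(a)] Suppose $\dim X_w\leq\dim\cO$. Choose a general $g\in G$ and a general affine subspace $\Lambda\subset\operatorname{Lie}K$ of dimension $\dim X_w$. Then $a_w(\cO)$ is the number of points of $\cO\cap gBwB/B$ at which some vector field in $\Lambda$ vanishes.
\item[(b)] One has $a_w(\cO)>0$ if and only if $u\leq w\leq_Lv$ for some $u\in\cA(\cO)$ and $v\in\cB(\cO)$.
\item[(c)] The degrees of the homogeneous terms of $\csm(\cO)$, in any projective embedding of $G/B$, form a log-concave sequence with no internal zeros.
\end{enumerate}
\end{theorem}

\begin{example}\label{intro-ex}
The orbits $\cO_z$ of $\SO_3$ in the flag variety of $\SL_3$ are indexed by the involutions $z\in S_3$. Their closures are smooth, and inclusion-exclusion gives
\[
\begin{aligned}
\csm(\cO_1)&=[X_1],\\
\csm(\cO_{s_i})&=2[X_{s_i}]+2[X_{s_1s_2}]+2[X_{s_2s_1}]+2[X_{w_0}],\\
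\csm(\cO_{w_0})&=2[X_{s_1s_2}]+2[X_{s_2s_1}]+2[X_{w_0}].
\end{aligned}
\]
Here $F=G/B$ for the dense orbit $\cO_1$, and $F$ is a point for the others. For the dense orbit $\cO$ of $\GL_2\times\GL_1\subset\GL_3$, the variety $F$ is a curve, $\cA(\cO)=\{1\}$, $\cB(\cO)=\{s_1s_2,s_2s_1\}$, and
\[
\csm(\cO)=[X_1]+[X_{s_1}]+[X_{s_2}]+2[X_{s_1s_2}]+2[X_{s_2s_1}].
\]
\end{example}

Our last result concerns \cite[Conjecture 1.1]{GJL}, which asserts that the equivariant Chern--Mather class of every $K$-orbit closure is Schubert positive. See Section~\ref{mather-sect} for the precise statement.

\begin{theorem}\label{intro4}
The nonequivariant Chern--Mather class of a $K$-orbit closure is Schubert positive whenever the characteristic cycle of its intersection complex is irreducible. The equivariant conjecture is false for the diagonal subgroup of $G_2\times G_2$.
\end{theorem}

The proofs start from a construction of Huh \cite[\S3]{Huh2016}, which has precursors in \cite{BJ,Kiritchenko}: the Lie algebra $\fk h$ of $H$ defines a section of $T_M(-\log D)$ over $M\times\fk h$. For an arbitrary $M$ its zero locus may be too large. We push its localized Chern class forward to the variety of pairs $(x,\xi)\in G/B\times\fk h$ such that $\xi$ vanishes at $x$. This variety always has the expected dimension, so the outcome is a canonical cycle. The work lies in showing that this cycle is effective, and for that we use Knop's Weyl group action on orbits and the classification of spherical roots.

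Section~\ref{prelim-sect} collects background. The cycles are constructed in Section~\ref{inertia-sect}, and Section~\ref{red-sect} gives three ways to simplify them. Section~\ref{rank-sect} treats the orbits that resist localization at a torus. Theorems~\ref{intro1} and \ref{intro2} are proved in Section~\ref{pos-sect}, Theorem~\ref{intro3} in Section~\ref{sym-sect}, and Theorem~\ref{intro4} in Section~\ref{mather-sect}. Our symbols are listed in Appendix~\ref{not-sect}.

\section{Preliminaries}\label{prelim-sect}

Varieties are complex, quasi-projective, and reduced, but may be reducible. Groups are linear algebraic, and their Lie algebras are denoted by Fraktur letters. We write $H^\circ$ for the identity component of $H$, $H_x$ for a stabilizer, and $\rk H$ for the dimension of a maximal torus. Chow groups are denoted $\CH_*$ and Borel--Moore homology is denoted $\sH_*$.

\subsection{Localized Chern classes}

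Let $\sigma$ be a section of a rank $e$ vector bundle $E$ on a smooth variety $V$ of dimension $n$, with zero scheme $Z$. The \emph{localized top Chern class} $\ZZ(\sigma)\in\CH_{n-e}(Z)$ is defined in \cite[\S14.1]{Fulton}. Its image in $\CH_*(V)$ is $c_e(E)\cap[V]$. It equals $[Z]$ when $Z$ has dimension $n-e$. Its formation commutes with restriction to open sets and with refined Gysin maps, and the latter commute with proper pushforward \cite[Chapter 6]{Fulton}.

\begin{lemma}\label{compare-lem}
Suppose $V'\subset V$ is a smooth closed subvariety that contains $Z$ as a scheme. Suppose $E'\subset E|_{V'}$ is a subbundle whose quotient is isomorphic to the normal bundle of $V'$, and that $\sigma$ restricts to a section $\sigma'$ of $E'$. Then $\ZZ(\sigma)=\ZZ(\sigma')$.
\end{lemma}

\begin{proof}
The class $\ZZ(\sigma)$ is the term of dimension $n-e$ in $c(E)\cap s(Z,V)$ \cite[Proposition 6.1]{Fulton}. By \cite[Example 4.2.6]{Fulton}, we have $c(T_V)\cap s(Z,V)=c(T_{V'})\cap s(Z,V')$. Hence $c(E)\cap s(Z,V)=c(E')\cap s(Z,V')$. The two sections have the same zero scheme and the same expected dimension, so the claim follows.
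\end{proof}

Let $\Kos(\sigma)$ be the Koszul complex, with $\bigwedge^iE^\vee$ in degree $-i$ and differential given by contraction with $\sigma$.

\begin{lemma}\label{koszul-lem}
Suppose $p:V\to V''$ is proper and $I\subset V''$ is a closed subset of dimension $n-e$ containing $p(Z)$. Then $p_*\ZZ(\sigma)\in\CH_{n-e}(I)$ is determined by the complex $Rp_*\Kos(\sigma)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the alternating sum of the cohomology sheaves of $\Kos(\sigma)$, in the Grothendieck group of coherent sheaves on $Z$. The Riemann--Roch transformation $\tau$ of \cite[\S18.3]{Fulton} sends $\kappa$ to $\mathrm{td}(T_V)\,\mathrm{td}(E)^{-1}\cap\ZZ(\sigma)$, and it commutes with $p_*$. So $p_*\ZZ(\sigma)$ is the top term of $\tau(p_*\kappa)$. Nothing is lost by using rational coefficients, since $\CH_{n-e}(I)$ is free. Finally, $p_*\kappa$ is the alternating sum of the cohomology sheaves of $Rp_*\Kos(\sigma)$.
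\end{proof}

\subsection{CSM classes}

MacPherson \cite{MacPherson} constructs a homomorphism $\csm$ from constructible functions on a variety $X$ to $\sH_*(X)$. It commutes with proper pushforward, and sends $1_X$ to $c(T_X)\cap[X]$ when $X$ is smooth. Ohmoto \cite{Ohmoto} constructs a version $\csm^S$ that is equivariant for a torus $S$. We write $\csm(\cO)$ for $\csm(1_\cO)$.

Let a connected group $H$ act on $X$ and let $\cO$ be an orbit. A \emph{log model} of $\cO$ is a smooth $H$-variety $M$ containing $\cO$ as the complement of a simple normal crossing divisor $D$, together with a proper equivariant map $\pi:M\to X$ extending the inclusion of $\cO$. By equivariant resolution of singularities \cite[Chapter 3]{Kollar}, log models exist and any two are dominated by a third. If $d=\dim\cO$ and $S\subset H$ is a torus, then
\begin{equation}\label{log-eq}
\csm^S(\cO)=\sum_{k=0}^dc^S_k(\cO),\qquad\text{where }c^S_k(\cO)=\pi_*\bigl(c^S_{d-k}(T_M(-\log D))\cap[M]\bigr)\in\sH^S_{2k}(X).
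\end{equation}
This follows by inclusion-exclusion over the strata of $D$; see \cite{Aluffi,Weber}. We omit $S$ when it is trivial.

We need two more known results. The first is \cite[Theorem 31.1(i)]{MP}: if $f:M'\to M$ is a proper map of smooth varieties that is an isomorphism over the complement of a simple normal crossing divisor $D$, and $D'=f^{-1}(D)$ also has simple normal crossings, then
\begin{equation}\label{forms-eq}
f_*\Omega^i_{M'}(\log D')=\Omega^i_M(\log D)\qquad\text{and}\qquad R^jf_*\Omega^i_{M'}(\log D')=0\ \text{ for }j>0.
\end{equation}
The second is Graham's positivity theorem.

\begin{theorem}[{\cite[Theorem 3.2]{Graham}}]\label{graham-thm}
Suppose $U\rtimes S$ acts on a variety, where $U$ is unipotent and $S$ is a torus. The equivariant class of any $S$-stable irreducible subvariety is a linear combination of classes of $(U\rtimes S)$-stable irreducible subvarieties, whose coefficients are polynomials with nonnegative integer coefficients in the weights of $S$ on $\fk u$.
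\end{theorem}

\subsection{Spherical varieties}\label{facts-sect}

Let $Y$ be an irreducible $G$-variety with finitely many $B$-orbits. The \emph{rank} of an orbit $By$ is $\rk G-\rk B_y$. The rank $\rk Y$ is that of the open $B$-orbit $Y^\circ$. We use the following standard facts, for which \cite{Timashev} is a general reference. In (S2)--(S4) we assume $Y=G/H$.

\begin{enumerate}
\item[(S1)] Every $B$-orbit has rank at most $\rk Y$, and every non-open $G$-orbit has rank less than $\rk Y$ \cite{Knop1991,Knop1995}. The non-normal case follows by normalizing.
\item[(S2)] The \emph{spherical roots} of $Y$ form a linearly independent set $\Sigma$, of size $\rk Y-\dim N_G(H)/H$, with pairwise nonpositive inner products. The \emph{little Weyl group} $W_Y\subset W$ acts on the weight lattice of $Y$ as the group generated by the reflections in $\Sigma$ \cite{Brion1990,Knop1991}.
\item[(S3)] The group $W$ acts on the set of $B$-orbits in $Y$, with each simple reflection permuting the $B$-orbits inside each orbit of the corresponding minimal parabolic subgroup. The action is transitive on the orbits of rank $\rk Y$, and $W_Y$ fixes $Y^\circ$ \cite[\S\S5--6]{Knop1995}.
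\item[(S4)] If $\rk Y=\rk G$, then each spherical root is a positive multiple of a simple root or of a sum of two simple roots.
\end{enumerate}

Fact (S4) is read off from the classification of spherical roots \cite[Table 1]{Wasserman}; see also \cite[\S1.1]{BL}. The weight lattice of $Y$ is orthogonal to the simple roots in the Levi factor of the stabilizer of $Y^\circ$. When $\rk Y=\rk G$ that stabilizer is therefore $B$, and all other entries in the classification require it to be larger.

\section{Inertia cycles}\label{inertia-sect}

Call an action of a connected group $H$ on a variety $X$ \emph{orbit-finite} if it has finitely many orbits. Fix such an action and let $h=\dim H$. The \emph{inertia variety} is the closed subset
\[
I=\{(x,\xi)\in X\times\fk h:\xi\in\fk h_x\}.
\]
Its part $I^\circ_\cO$ over an orbit $\cO$ is a vector bundle of rank $h-\dim\cO$. Hence $I$ has pure dimension $h$, and its irreducible components are the closures $I_\cO$ of these bundles. Their classes form a basis of $\CH_h(I)$.

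Let $\pi:M\to X$ be a log model of $\cO$ and set $E=T_M(-\log D)$. The vector fields in $\fk h$ are tangent to $D$, so they define a section $\sigma$ of the pullback of $E$ to $M\times\fk h$. We also write $\pi$ for the map $M\times\fk h\to X\times\fk h$. If $\sigma(y,\xi)=0$ then $\xi\in\fk h_y\subset\fk h_{\pi(y)}$, so $\pi$ sends the zeros of $\sigma$ into $I$.

\begin{thmdef}\label{cycle-thmdef}
The class $\pi_*\ZZ(\sigma)\in\CH_h(I)$ does not depend on the log model. We call it the \emph{inertia cycle} of $\cO$, and write it as
\[
\Gamma(\cO)=\sum_\cP m(\cO,\cP)\,[I_\cP],
\]
where $\cP$ runs over the $H$-orbits in $X$. The action is \emph{positive} if every $m(\cO,\cP)$ is nonnegative.
\end{thmdef}

\begin{proof}
It is enough to compare $M$ with a log model $M'$ that dominates it by a map $f$. The terms of $\Kos(\sigma)$ are the sheaves $\Omega^i_M(\log D)\otimes\CC[\fk h]$, and similarly for the section $\sigma'$ on $M'\times\fk h$. Because $f$ is equivariant, pullback of forms commutes with contraction by elements of $\fk h$. So \eqref{forms-eq} gives $Rf_*\Kos(\sigma')\cong\Kos(\sigma)$, and Lemma~\ref{koszul-lem} applies.
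\end{proof}

Three properties are immediate. First, $m(\cO,\cO)=1$, because $\sigma$ vanishes transversally over $\cO$. Second, $m(\cO,\cP)=0$ unless $\cP\subset\overline\cO$. Third, $m(\cO,\cP)$ does not change if $X$ is replaced by an $H$-stable locally closed subset containing both orbits, since the preimage of that subset in $M$ is again a log model.

\begin{example}\label{ga-ex}
Let the additive group act on $\PP^1$ by translation, with open orbit $\cO$. In a coordinate $z$ centered at $\infty$, we have $\sigma=-\xi z\cdot z\partial_z$. Thus $\Gamma(\cO)=[I_\cO]+[I_\infty]$.
\end{example}

Let $\CC^\times$ act on $\fk h$ by scaling, with weight $\hbar$. For a torus $S\subset H$, flat pullback identifies $\sH_*^{S\times\CC^\times}(X\times\fk h)$ with $\sH_*^S(X)[\hbar]$.

\begin{proposition}\label{class-prop}
The $(S\times\CC^\times)$-equivariant class of the cycle $\Gamma(\cO)$ is $\sum_k\hbar^kc_k^S(\cO)$.
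\end{proposition}

\begin{proof}
The section $\sigma$ is invariant if $\CC^\times$ acts on the fibers of $E$ with weight $\hbar$. So $\ZZ(\sigma)$ has an equivariant lift, whose image in $M\times\fk h$ is the top Chern class $\sum_k\hbar^kc^S_{d-k}(E)$. Its pushforward to $I$ lies in the equivariant Chow group of dimension $h=\dim I$. That group is freely generated by the components of $I$, so the pushforward is the class of the cycle $\Gamma(\cO)$. Now apply \eqref{log-eq}.
\end{proof}

\begin{corollary}\label{eff-cor}
Assume the action of $H$ on $X$ is positive. Suppose the action of a torus $S\subset H$ extends to $U\rtimes S$ for a unipotent group $U$. Then $\csm^S(\cO)$ is a linear combination of classes of $(U\rtimes S)$-stable irreducible subvarieties of $X$. The coefficients are polynomials, with nonnegative integer coefficients, in the weights of $S$ on $\fk u$ and the elements $1+\beta$, for $\beta$ a weight of $S$ on $\fk h$.
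\end{corollary}

\begin{proof}
Let the vector group $\fk h$ act on itself by translation, so that $(U\times\fk h)\rtimes(S\times\CC^\times)$ acts on $X\times\fk h$. The stable subvarieties have the form $X'\times\fk h$, and the weights on the second unipotent factor are $\hbar+\beta$. Apply Theorem~\ref{graham-thm} to each component of $\Gamma(\cO)$ and set $\hbar=1$.
\end{proof}

\section{Reductions}\label{red-sect}

All actions in this section are orbit-finite. Each of the following three lemmas compares the numbers $m(\cO,\cP)$ for two actions. The first lets us change the group.

\begin{lemma}\label{group-lem}
Suppose $H'$ acts positively on $X$, and $H\to H'$ is a homomorphism of connected groups such that $H$ and $H'$ have the same orbits. Then $H$ acts positively on $X$.
\end{lemma}

\begin{proof}
Let $\varphi:\fk h\to\fk h'$ be the derivative, and use primes for the objects attached to $H'$. An $H'$-equivariant log model is also $H$-equivariant, and $\sigma$ is the pullback of $\sigma'$. Hence $\Gamma(\cO)=\varphi^!\,\Gamma'(\cO)$. The preimage of $I'$ is $I$, which has the expected dimension $\dim\fk h$. So each $\varphi^![I'_\cP]$ is an effective cycle, by \cite[Proposition 7.1]{Fulton} applied to the graph of $\varphi$.
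\end{proof}

The second lemma lets us pass to a fiber.

\begin{lemma}\label{fiber-lem}
Suppose $X\to H/R$ is an equivariant map, with fiber $X'$ over the base point. If $\cO$ and $\cP$ are $H$-orbits in $X$ and $\cP'$ is an $R^\circ$-orbit in $\cP\cap X'$, then
\[
m(\cO,\cP)=\sum_{\cO'}m(\cO',\cP'),
\]
where $\cO'$ runs over the $R^\circ$-orbits in $\cO\cap X'$. The sum has one term when $R$ is connected.
\end{lemma}

\begin{proof}
Let $M$ be a log model of $\cO$. The map $M\to H/R$ is equivariant, so it is a fibration that is \'etale locally trivial, compatibly with $D$. Its fiber $M'$ is therefore a disjoint union of log models of the orbits $\cO'$. Writing $E'$ for the logarithmic tangent bundle of $M'$, we have an exact sequence
\[
0\to E'\to E|_{M'}\to\fk h/\fk r\to0.
\]
The image of $\sigma(y,\xi)$ in $\fk h/\fk r$ is the class of $\xi$. So the zero scheme of $\sigma$ on $M'\times\fk h$ lies in $M'\times\fk r$, and Lemma~\ref{compare-lem} applies to this inclusion. If $i$ is the inclusion of the base point in $H/R$, it follows that $i^!\,\Gamma(\cO)=\sum_{\cO'}\Gamma(\cO')$.

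The map $I_\cP\to H/R$ is also an equivariant fibration, so $i^![I_\cP]$ is the sum of the classes $[I_{\cP'}]$ over the $R^\circ$-orbits $\cP'\subset\cP\cap X'$. Compare coefficients.
\end{proof}

The third lemma lets us pass to the fixed points of a torus. If $S\subset H$ is a torus, then its centralizer $C=Z_H(S)$ is connected and $\fk c=\fk h^S$. For an orbit $\cO$, the set $\cO^S$ is smooth, with tangent space $(\fk h/\fk h_y)^S=\fk c/\fk c_y$ at $y$. So the connected components of $\cO^S$ are $C$-orbits, and the action of $C$ on $X^S$ is orbit-finite.

\begin{lemma}\label{fixed-lem}
Let $x\in X$, let $S$ be a maximal torus of $H_x$, and let $C=Z_H(S)$. Then
\[
m(\cO,Hx)=\sum_\cQ m(\cQ,Cx),
\]
where $\cQ$ runs over the $C$-orbits in $\cO^S$ and the right side refers to the action of $C$ on $X^S$.
\end{lemma}

\begin{proof}
Let $j:\fk c\to\fk h$ be the inclusion, and let $J$ be the component of the inertia variety of $(C,X^S)$ that belongs to $Cx$. We compute $j^!\,\Gamma(\cO)$ in two ways near a well-chosen point of $J$.

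The Lie algebra $\fk c_x$ is a Cartan subalgebra of $\fk h_x$. Its conjugates are dense in $\fk h_x$, and the semisimple part $\xi_s$ of any $\xi\in\fk c_x$ lies in $\fk s$. The set of $\xi\in\fk h_x$ such that $(x,\xi)$ lies on only one component of $I$ is open, nonempty, and $H_x$-stable, so it meets $\fk c_x$. Choose $\xi\in\fk c_x$ in this set such that $d\chi(\xi_s)\neq0$ for every nontrivial character $\chi$ of $S$. This is possible because the last condition removes only countably many hyperplanes.

Near $(x,\xi)$, the variety $I$ coincides with the smooth variety $I^\circ_{Hx}$. The image of its tangent space in $\fk h$ contains $[\fk h,\xi]$, and $\operatorname{ad}\xi$ is invertible on $\fk h/\fk c$. So the projection of $I$ to $\fk h$ is transverse to $\fk c$ at this point. Locally, the preimage of $\fk c$ is then smooth of dimension $\dim\fk c$ and must equal $J$. Thus
\begin{equation}\label{first-eq}
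j^!\,\Gamma(\cO)=m(\cO,Hx)\,[J]\qquad\text{near }(x,\xi).
\end{equation}

Now take a log model $M$ of $\cO$, and let $M_0$ be the union of the components of $M^S$ that meet $\cO$. At any $y\in M^S$ there are local coordinates $z_1,\dots,z_d$ that are $S$-eigenfunctions, say with characters $\chi_1,\dots,\chi_d$, such that $D=\{z_1\cdots z_r=0\}$. The locus $M^S$ is cut out by the $z_i$ with $\chi_i$ nontrivial. So $y\in M_0$ exactly when $\chi_1,\dots,\chi_r$ are trivial. It follows that $M_0$ is a disjoint union of log models of the orbits $\cQ$. It also follows that its logarithmic tangent bundle $E_0$ is a subbundle of $E|_{M_0}$, with quotient the normal bundle of $M_0$.

Let $Z$ be the zero scheme of $\sigma$ on $M\times\fk c$, and suppose $(y,\xi)\in Z$. Then $\fk h_y$ contains $\xi$, and hence contains $\xi_s$ and the nilpotent part of $\xi$. By our choice of $\xi_s$, this forces $S\subset H_y$. Take coordinates at $y$ as above. For $i\leq r$, the coefficient of $z_i\partial_i$ in $\sigma(y,\xi)$ is the eigenvalue of $\xi$ on the conormal line of $\{z_i=0\}$, which is $\pm d\chi_i(\xi_s)$. These coefficients vanish, so $\chi_1,\dots,\chi_r$ are trivial and $y\in M_0$.

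Let $\fk a$ be the ideal of $M_0\times\fk c$ at $(y,\xi)$. It is generated by the $z_i$ with $\chi_i$ nontrivial. Since $C$ preserves $M_0$, the coefficients of the corresponding $\partial_i$ in $\sigma$ lie in $\fk a$. Modulo the maximal ideal times $\fk a$, they are given by the matrix of $\xi$ on the conormal space of $M_0$. That matrix has eigenvalues $\pm d\chi_i(\xi_s)\neq0$. By Nakayama's lemma these coefficients generate $\fk a$. So $Z\subset M_0\times\fk c$ as schemes near $(y,\xi)$.

This holds at every point of $Z$ over $(x,\xi)$. As $\pi$ is proper, it holds over a neighborhood of $(x,\xi)$. Applying Lemma~\ref{compare-lem} there and pushing forward, we get $j^!\,\Gamma(\cO)=\sum_\cQ\Gamma(\cQ)$ near $(x,\xi)$. Comparing with \eqref{first-eq} finishes the proof.
\end{proof}

Call the action \emph{nondegenerate} if for every $x\in X$ and maximal torus $S\subset H_x$, the orbit $Z_H(S)x$ is open in $X^S$. For smooth $X$, this says that $S$ has no zero weights on the normal space to $Hx$. It is the Euler class condition that Feh\'er and Rim\'anyi \cite{FR} use to characterize CSM classes by interpolation.

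\begin{corollary}\label{nondeg-cor}
If the action is nondegenerate, then $\Gamma(\cO)=[I_\cO]$ for every orbit $\cO$.
\end{corollary}

\begin{proof}
If $x\notin\cO$, then $Cx$ lies in the closure of no orbit $\cQ\subset\cO^S$, so the sum in Lemma~\ref{fixed-lem} is zero.
\end{proof}

A similar coincidence between CSM classes and classes of irreducible varieties was found by Knutson and Zinn-Justin \cite{KZ} for lower-upper varieties.

\section{Orbits of full rank}\label{rank-sect}

Lemma~\ref{fixed-lem} says nothing when $H_x^\circ$ is unipotent. Such points can lie outside the dense orbit, even when $H$ has finite index in its normalizer.

\begin{example}\label{sp4-ex}
The subgroup $H=\Sp_2\times\GL_1$ of $\Sp_4$ is spherical. The stabilizer in $H$ of a general line in $\CC^4$ has identity component the additive group, and this acts nontrivially on the $\PP^1$ of isotropic planes containing the line. By Example~\ref{ga-ex} and Lemma~\ref{fiber-lem}, the inertia cycle of the dense orbit in $\Sp_4/B$ has more than one component.
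\end{example}

In this example the offending points lie over the dense orbit of a partial flag variety. We show that this always happens. Let $\Delta_{\mathrm{long}}$ be the set of long simple roots in those simple factors of $G$ that are not simply laced. Let $P_{\mathrm{long}}\supset B$ and $W_{\mathrm{long}}\subset W$ be the corresponding parabolic subgroups. If $G$ is semisimple and nontrivial, then $P_{\mathrm{long}}\neq G$.

\begin{proposition}\label{full-prop}
Suppose $G$ is semisimple and $H$ is a spherical subgroup with $N_G(H)/H$ finite. If $x\in G/B$ and $H_x^\circ$ is unipotent, then $x$ lies over the open $H$-orbit in $G/P_{\mathrm{long}}$.
\end{proposition}

\begin{proof}
Let $Y=G/H$. Inversion in $G$ matches the $H$-orbits in $G/B$ with the $B$-orbits in $Y$, and matching orbits have conjugate stabilizers. The orbit matched with $Hx$ has rank $\rk G$, so $\rk Y=\rk G$ by (S1). We must show that this orbit lies in $P_{\mathrm{long}}Y^\circ$. By (S3), it suffices to prove that
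\begin{equation}\label{factor-eq}
W=W_{\mathrm{long}}W_Y.
\end{equation}

By (S2), the set $\Sigma$ has $\rk G$ elements. The reflection in each of them belongs to $W$, so each is proportional to a root. By (S4), after rescaling, every element of $\Sigma$ is a simple root or a sum of two adjacent simple roots.

Form a graph on the simple roots by joining $\alpha$ and $\alpha'$ when $\alpha+\alpha'\in\Sigma$, and mark the vertex $\alpha$ when $\alpha\in\Sigma$. This is a subgraph of the Dynkin diagram, so it is a forest. As $\Sigma$ is linearly independent, each component has at most one marked vertex. As $|\Sigma|=\rk G$, each has exactly one. If a marked vertex $\alpha$ is joined to $\alpha'$, then (S2) gives
\[
2+\langle\alpha',\alpha^\vee\rangle=\langle\alpha+\alpha',\alpha^\vee\rangle\leq0,
\]
so $\alpha$ is short and $\alpha'$ is long.

We may check \eqref{factor-eq} in each simple factor separately. If the graph has no edges in that factor, then every simple root is marked and there is nothing to prove. Otherwise the factor is not simply laced. Its long simple roots form a path $\beta_1,\dots,\beta_m$, with $\beta_1$ adjacent to a short simple root $\beta_0$. By the last paragraph, the only component with an edge is a path $\beta_0,\beta_1,\dots,\beta_k$ with $1\leq k\leq m$. Every simple root outside this path is marked, as is $\beta_0$.

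Set $\gamma_j=\beta_0+\beta_1+\dots+\beta_j$. We claim that $W_Y$ contains the reflection in $\gamma_j$ for $0\leq j\leq m$. Both $\gamma_0$ and $\gamma_1$ are in $\Sigma$. For $2\leq j\leq k$, the reflection in $\beta_{j-1}+\beta_j\in\Sigma$ sends $\gamma_{j-2}$ to $\gamma_j$. For $j>k$, the reflection in $\beta_j\in\Sigma$ sends $\gamma_{j-1}$ to $\gamma_j$. The claim follows by induction.

Let $W'\subset W_Y$ be generated by the reflections in $\gamma_0,\dots,\gamma_m$ and in the short simple roots. The group $W_{\mathrm{long}}$ permutes $\gamma_0,\dots,\gamma_m$ and fixes the short simple roots other than $\beta_0$, so it normalizes $W'$. Then $W_{\mathrm{long}}W'$ is a subgroup containing every simple reflection of the factor, which proves \eqref{factor-eq}.
\end{proof}

\section{Positivity}\label{pos-sect}

\subsection{Flag varieties}

We can now prove our central result.

\begin{theorem}\label{main-thm}
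Suppose a connected group $H$ acts on $G/B$ with finitely many orbits, through a homomorphism $H\to G$. Then the action is positive.
\end{theorem}

\begin{proof}
We use induction on $\dim G/B$, the case of a point being trivial. Replace $G$ by its adjoint group. By Lemma~\ref{group-lem}, we may assume that $H$ is a closed subgroup of $G$, maximal among the connected closed subgroups with the same orbits. The connected group $N_G(H)^\circ$ permutes the finitely many $H$-orbits, so it preserves each one. Hence $N_G(H)^\circ=H$.

Fix an orbit $\cO$ and a point $x$, and let $S$ be a maximal torus of $H_x$. We show that $m(\cO,Hx)\geq0$.

Suppose first that $S$ is nontrivial. Then $L=Z_G(S)$ is a proper Levi subgroup, and $(G/B)^S$ is a disjoint union of flag varieties of $L$. These have smaller dimension than $G/B$, and $Z_H(S)\subset L$ has finitely many orbits in each. These actions are positive by induction, so $m(\cO,Hx)\geq0$ by Lemma~\ref{fixed-lem}.

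Suppose instead that $S$ is trivial. By Proposition~\ref{full-prop}, the point $x$ lies in the preimage $X$ of the open orbit $H/R\subset G/P_{\mathrm{long}}$. As $X$ is open, $m(\cO,Hx)=0$ unless $\cO\subset X$, and in that case the multiplicity can be computed in $X$. The fiber of $X\to H/R$ is the flag variety of a proper Levi subgroup. The group $R^\circ$ acts on this fiber with finitely many orbits, through the reductive quotient of a conjugate of $P_{\mathrm{long}}$. That action is positive by induction, so $m(\cO,Hx)\geq0$ by Lemma~\ref{fiber-lem}.
\end{proof}

\begin{theorem}\label{flag-pos-thm}
Let $H\subset G$ be spherical, let $\cO$ be an $H$-orbit in $G/B$, and let $S\subset T\cap H$ be a torus. Each Schubert coefficient of $\csm^S(\cO)$ is a polynomial, with nonnegative integer coefficients, in the simple roots restricted to $S$ and the elements $1+\beta$, for $\beta$ a weight of $S$ on $\fk h$. In particular $a_w(\cO)\geq0$. The nonequivariant CSM class of every $H$-orbit in $G/P$ is also Schubert positive.
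\end{theorem}

\begin{proof}
The orbit $\cO$ is a finite union of $H^\circ$-orbits, so we may assume $H$ is connected. Apply Theorem~\ref{main-thm} and Corollary~\ref{eff-cor}, taking $U$ to be the unipotent radical of $B$. The irreducible $U$-stable subvarieties of $G/B$ are the Schubert varieties, so the first two claims follow.

For the last claim, let $q:G/B\to G/P$ be the projection and let $\cO'$ be an orbit in $G/P$. Then $q_*\csm(q^{-1}\cO')=\chi(P/B)\,\csm(\cO')$, where $\chi(P/B)>0$. The set $q^{-1}\cO'$ is a union of orbits, and $q_*$ sends each Schubert class to a Schubert class or to zero.
\end{proof}

\begin{remark}
The elements $1+\beta$ are needed. For the dense orbit in Example~\ref{intro-ex}, the inertia cycle is $G/B\times\{0\}$. So its equivariant CSM class is $(1+\beta)(1-\beta)[X_1]$, where $\beta$ is a root of $\SO_3$.
\end{remark}

\subsection{Borel orbits}\label{sphvar-sect}

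\begin{theorem}\label{borel-thm}
If $Y$ is a $G$-variety with finitely many $B$-orbits, then the action of $B$ on $Y$ is positive.
\end{theorem}

\begin{proof}
Fix $y\in Y$ and a maximal torus $S\subset B_y$. The group $L=Z_G(S)$ is connected and reductive, with Borel subgroup $B_L=Z_B(S)$. By Lemma~\ref{fixed-lem}, it suffices to show that $m(\cQ,B_Ly)\geq0$ for each $B_L$-orbit $\cQ\subset Y^S$ whose closure contains $y$.

The irreducible $L$-variety $Y'=\overline{L\cQ}\subset Y^S$ has finitely many $B_L$-orbits. Each has rank at most $\rk L-\dim S$, because $S$ acts trivially, and $B_Ly$ attains this bound. By (S1), the orbit $Ly$ is open in $Y'$, and therefore equals $L\cQ$. So we may compute $m(\cQ,B_Ly)$ inside $Ly=L/L_y$.

Consider the diagonal action of $L$ on $L/B_L\times L/L_y$. The group $L_y^\circ$ acts positively on $L/B_L$ by Theorem~\ref{main-thm}. So Lemma~\ref{fiber-lem}, applied to the second projection, shows that the diagonal action is positive. Applied to the first projection, the same lemma shows that the action of the connected group $B_L$ on $L/L_y$ has the same multiplicities.
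\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2}]
Use Theorem~\ref{borel-thm} and Corollary~\ref{eff-cor} with $H=U\rtimes S=B$. The weights of $T$ on $\fk b$ are zero and the positive roots.
\end{proof}

\subsection{A signed formula}

For comparison, we record how the coefficients can be computed. This is a routine consequence of the method in \cite{AM2}.

For a simple reflection $s$, let $\pi_s:G/B\to G/P_s$ be the associated $\PP^1$-bundle, and let $\tau_s=\pi_s^*\pi_{s*}-1$ act on constructible functions. For an $H$-orbit $\cO$, we have
\[
\tau_s1_\cO=\chi\cdot1_{\pi_s^{-1}\pi_s(\cO)}-1_\cO,
\]
where $\chi\in\{0,1,2\}$ is the Euler characteristic of a fiber of $\cO\to\pi_s(\cO)$. Let $X_w^\circ=Bw_0wB/B$.

\begin{proposition}\label{signed-prop}
One has $\csm(\cO)=\sum_we_w\,\csm(X^\circ_w)$, where $e_w$ is the value of $\tau_{s_1}\cdots\tau_{s_l}1_\cO$ on the dense orbit, for any reduced expression $w=s_1\cdots s_l$.
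\end{proposition}

\begin{proof}
The classes $\csm(X_w^\circ)$ form a basis, by triangularity. The coefficient of $\csm(X_1^\circ)$ in $\csm(\phi)$ is the generic value of $\phi$. By the Verdier--Riemann--Roch formula for $\pi_s$, there is a linear operator on $\sH_*(G/B)$ sending $\csm(\phi)$ to $\csm(\tau_s\phi)$ for all $\phi$ \cite{AM2}. It sends $\csm(X_v^\circ)$ to $\csm(X_{vs}^\circ)$. Apply these operators for $s_l,\dots,s_1$ in turn.
\end{proof}

When $\ell(w)$ is the codimension of $\cO$, every step must increase the dimension of the support, and we recover \eqref{brion-eq}. For longer $w$, the integers $e_w$ take both signs.

\section{Symmetric subgroups}\label{sym-sect}

Let $\theta$ be an involution of $G$, let $K=(G^\theta)^\circ$, and let $X=G/B$. Set $h=\dim K$ and $n=\dim X$. Fix a $K$-orbit $\cO=Kx$.

\subsection{Real roots}

The Borel subgroup $B_x$ fixing $x$ contains a $\theta$-stable maximal torus $T_x$ \cite{RS}. The group $B_x\cap\theta(B_x)$ is the semidirect product of $T_x$ and a $\theta$-stable unipotent group, so $S=(T_x^\theta)^\circ$ is a maximal torus of $K_x$. The roots of $L=Z_G(S)$ are the \emph{real} roots, meaning those with $\theta\beta=-\beta$. The component of $X^S$ through $x$ is $F=Lx$. The next lemma is well known; compare the slices in \cite{MS}.

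\begin{lemma}\label{real-lem}
We have $T_xF=(T_x\cO)^S$ and $\fk k_x^S=\fk s$. In particular, the action of $K$ on $X$ is nondegenerate, so $\Gamma(\cO)=[I_\cO]$.
\end{lemma}

\begin{proof}
If $\beta$ is real and $e_\beta$ is a root vector outside $\fk b_x$, then $\theta e_\beta\in\fk b_x$ and $e_\beta+\theta e_\beta\in\fk k$. So $\fk l\subset\fk k+\fk b_x$, which gives the first equality and nondegeneracy. The second equality holds because $\fk l\cap\fk b_x\cap\theta(\fk b_x)=\fk t_x$. The last claim is Corollary~\ref{nondeg-cor}.
\end{proof}

Call $\xi\in\fk s$ \emph{regular} if no nonzero weight of $S$ on $\fk g$ vanishes on $\xi$. Since $\fk s$ is a Cartan subalgebra of $\fk k_x$, the $K$-translates of the points $(x,\xi)$ with $\xi$ regular contain a dense open subset of $I_\cO$. Let $p:I_\cO^\circ\to\fk k$ be the projection. The fiber of $p$ over $\xi$ is the zero scheme of $\xi$ on $\cO$, so for regular $\xi$ we have
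\begin{equation}\label{ker-eq}
\ker dp_{(x,\xi)}=(T_x\cO)^S=T_xF.
\end{equation}

\subsection{Counting zeros}

Let $\overline I_\cO$ be the closure of $I_\cO$ in $X\times\PP(\fk k\oplus\CC)$, and let $\zeta$ be the hyperplane class. This closure is the quotient by $\CC^\times$ of an open subset of $I_\cO\times\CC$. So Proposition~\ref{class-prop} and Lemma~\ref{real-lem} give
\begin{equation}\label{proj-eq}
[\overline I_\cO]=\sum_kc_k(\cO)\,\zeta^k.
\end{equation}
Write $\Omega_w=BwB/B$. The classes $[\overline\Omega_w]$ form the basis dual to the classes $[X_w]$.

\begin{theorem}\label{count-thm}
Suppose $\dim X_w\leq\dim\cO$. For a general $g\in G$ and a general affine subspace $\Lambda\subset\fk k$ of dimension $\dim X_w$, we have
\[
a_w(\cO)=\bigl|\{y\in\cO\cap g\Omega_w:\fk k_y\cap\Lambda\neq\varnothing\}\bigr|.
\]
\end{theorem}

\begin{proof}
By \eqref{proj-eq}, the integer $a_w(\cO)$ is the intersection number of $\overline I_\cO$ with $g\overline\Omega_w\times\overline\Lambda$. The ambient variety is homogeneous. By Kleiman's theorem \cite{Kleiman}, the intersection is therefore finite, transverse, and contained in $I_\cO^\circ\cap(g\Omega_w\times\Lambda)$. Its fiber over $y$ is the affine space $\fk k_y\cap\Lambda$, which is finite and so has at most one point.
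\end{proof}

\subsection{Atoms and supports}

\begin{theorem}\label{support-thm}
One has $a_w(\cO)>0$ if and only if $u\leq w$ for some $u\in\cA(\cO)$ and $w\leq_Lv$ for some $v\in\cB(\cO)$.
\end{theorem}

\begin{proof}
If $\dim X_w>\dim\cO$, then $a_w(\cO)=0$ and no atom lies below $w$. So assume $\dim X_w\leq\dim\cO$.

A transverse intersection point persists under small deformations. Hence $a_w(\cO)>0$ if and only if $I_\cO^\circ$ meets some $g\Omega_w\times\Lambda$ transversally at some point. By Kleiman's theorem, we may ask this point to lie in any given dense open subset of $I_\cO^\circ$. After translating by $K$, we may thus ask it to be $(x,\xi)$ with $\xi\in\fk s$ regular.

Suppose $x\in g\Omega_w$ and let $V=T_x(g\Omega_w)$. Let $V'$ be the intersection of $T_{(x,\xi)}I^\circ_\cO$ with $V\times\fk k$. Its dimension is at least $h-n+\ell(w)$, with equality exactly when
\begin{equation}\label{conda-eq}
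T_x\cO+V=T_xX.
\end{equation}
A subspace $\Lambda\ni\xi$ of dimension $n-\ell(w)$ that makes the intersection transverse exists if and only if $V'$ has this minimal dimension and injects into $\fk k$. By \eqref{ker-eq}, injectivity means that
\begin{equation}\label{condb-eq}
T_xF\cap V=0.
\end{equation}
The set of $g$ with $x\in g\Omega_w$ is a translate of $Bw^{-1}B$, so it is irreducible. Conditions \eqref{conda-eq} and \eqref{condb-eq} are both open in $g$. Therefore $a_w(\cO)>0$ if and only if each of them holds for some $g$, and we can examine them separately.

Since $\cO$ is homogeneous, \eqref{conda-eq} holds for some $g$ if and only if a general translate of $\Omega_w$ meets $\cO$. By Kleiman's theorem this means $[\overline\cO]\cdot[\overline\Omega_w]\neq0$. The product $[X_u]\cdot[\overline\Omega_w]$ is the class of a Richardson variety if $u\leq w$, and is zero otherwise. So by \eqref{brion-eq}, the condition is that $u\leq w$ for some atom $u$.

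For \eqref{condb-eq}, consider the smooth irreducible variety
\[
\mathcal F=\{(y,gB)\in F\times X:y\in g\Omega_w\}.
\]
The derivative of its projection to $X$ has kernel $T_yF\cap T_y(g\Omega_w)$ at $(y,gB)$. Since $F$ is homogeneous under $L$, condition \eqref{condb-eq} holds for some $g$ if and only if this projection is generically finite onto its image. Equivalently, the pushforward of $[\overline{\mathcal F}]$ to $X$ is nonzero.

That pushforward is the image of $[F]$ under the correspondence given by the pairs of flags in relative position $w^{-1}$. This correspondence is a divided difference operator. It sends $[X_v]$ to $[X_{vw^{-1}}]$ if $\ell(vw^{-1})=\ell(v)-\ell(w)$, and to zero otherwise. As $[F]$ is effective, its image is nonzero exactly when $w\leq_Lv$ for some $v\in\cB(\cO)$.
\end{proof}

If $\cO$ has no real roots, then $F$ is a point and $\cB(\cO)=\{w_0\}$. The Schubert classes in $\csm(\cO)$ are then indexed by the upper Bruhat order ideal generated by the atoms. This applies to every closed orbit. In types BI, CI, and CII, the generators of this ideal are the signed permutations that \cite[\S8]{HM} describes using noncrossing matchings.

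The next corollary follows Huh's use of Bertini's theorem and of the Khovanskii--Teissier inequalities in \cite{Huh2012,Huh2016}.

\begin{corollary}\label{lc-cor}
The class $c_k(\cO)$ is nonzero exactly when $\dim F\leq k\leq\dim\cO$. For $\dim F<k\leq\dim\cO$, it is the class of an irreducible subvariety. If $\cL$ is a very ample line bundle on $X$, then the integers $d_k=\int c_1(\cL)^k\cap c_k(\cO)$ satisfy $d_k^2\geq d_{k-1}d_{k+1}$.
\end{corollary}

\begin{proof}
By \eqref{proj-eq}, the $d_k$ are the multidegrees of the irreducible variety $\overline I_\cO$ in a product of two projective spaces. So they form a log-concave sequence with no internal zeros \cite[Theorem 21]{Huh2012}. As $c_k(\cO)$ is effective, it vanishes exactly when $d_k$ does.

Theorem~\ref{support-thm} shows that $c_k(\cO)=0$ for $k<\dim F$. If $v\in\cB(\cO)$, then a general translate of $\overline\Omega_v$ meets $F$, and $F\subset\overline\cO$ by Lemma~\ref{real-lem}. So some atom lies below $v$, and $a_v(\cO)>0$. Thus $c_{\dim F}(\cO)\neq0$. Since also $c_{\dim\cO}(\cO)\neq0$, the first claim follows.

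By \eqref{ker-eq}, the image of $p$ has dimension $h-\dim F$. Let $\Lambda$ be a general affine subspace of dimension $k$, where $\dim F<k\leq\dim\cO$. Then $p^{-1}(\Lambda)$ is irreducible by Bertini's theorem \cite[Theorem 3.3.1]{Lazarsfeld}. By Kleiman's theorem it is reduced and dense in $\overline I_\cO\cap(X\times\overline\Lambda)$, whose class pushes forward to $c_k(\cO)\neq0$. So $p^{-1}(\Lambda)\to X$ is generically finite onto its image. Its fibers are affine spaces, so it is birational onto its image, and the closure of that image has class $c_k(\cO)$.
\end{proof}

\section{Chern--Mather classes}\label{mather-sect}

Keep the notation $K$ and $X$ of the previous section. The \emph{Chern--Mather class} of a $K$-orbit closure $Y\subset X$ is $\cma(Y)=\csm(\Eu_Y)$, where $\Eu_Y$ is the local Euler obstruction \cite{MacPherson}.

\begin{corollary}\label{mather-cor}
If $\Eu_Y\geq0$, then $\cma(Y)$ is Schubert positive. This holds whenever the intersection complex of $Y$ has an irreducible characteristic cycle.
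\end{corollary}

\begin{proof}
The function $\Eu_Y$ is constant on orbits, so $\cma(Y)=\sum_\cO\Eu_Y(\cO)\,\csm(\cO)$ and Theorem~\ref{flag-pos-thm} applies. If the characteristic cycle is irreducible, then by Kashiwara's index formula $\Eu_Y(y)$ is the Euler characteristic of the local intersection cohomology of $Y$ at $y$. That cohomology vanishes in odd degrees \cite{LV}.
\end{proof}

The corollary applies to all of the $\GL_p\times\GL_q$-orbit closures whose characteristic cycles are shown to be irreducible in \cite{GJL}.

Now assume $B$ and $T$ are $\theta$-stable and let $S=(T\cap K)^\circ$. Graham, Jeon, and Larson conjecture that for every $(G,\theta)$ and every $Y$, the Schubert coefficients of $\cma^S(Y)=\csm^S(\Eu_Y)$ are polynomials with nonnegative integer coefficients in the simple roots restricted to $S$ \cite[Conjecture 1.1]{GJL}. This places a constraint on the singularities of $Y$.

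\begin{lemma}\label{eu-lem}
If the conjecture holds for $Y$, then $\Eu_Y(w_0B)\geq0$.
\end{lemma}

\begin{proof}
The sum $2\rho^\vee$ of the positive coroots is fixed by $\theta$, so it lies in $\fk s$. In particular $X^S$ is finite. For any $S$-invariant constructible function $\phi$, the term of $\csm^S(\phi)$ in dimension zero is $\sum_{y\in X^S}\phi(y)[y]$; see \cite{Weber}. Indeed, it suffices to check this for $\phi=f_*1_M$, where $f:M\to X$ is equivariant and $M$ is smooth and projective. In that case it follows from the localization formula for the top Chern class of $M$.

The only Schubert variety containing $w_0B$ is $X_1=X$. So the coefficient of $[X_1]$ in $\cma^S(Y)$ is the restriction of this class to $w_0B$. Its homogeneous part of degree $\dim X$ is $\Eu_Y(w_0B)\prod_{\alpha>0}\alpha|_S$. The conjecture makes this nonnegative at $2\rho^\vee$, where every positive root is positive.
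\end{proof}

\begin{theorem}\label{counter-thm}
The conjecture is false when $G=G_2\times G_2$ and $\theta$ exchanges the two factors.
\end{theorem}

\begin{proof}
Let $B'\subset G_2$ be a Borel subgroup and take $B=B'\times B'$. Let $G_2/P'\subset\PP(\fk g_2)$ be the orbit of the highest root line $\fk v_2$, where $\fk v_i$ is the $i$th piece of the grading of $\fk g_2$ by the highest coroot. The semisimple part of the Levi factor of $P'$ is $\SL_2$, and $\fk v_1\cong\operatorname{Sym}^3\CC^2$. The lines in $G_2/P'$ that join $[\fk v_2]$ to the highest weight orbit in $\PP(\fk v_1)$ sweep out the cone over a twisted cubic. This cone is irreducible and $P'$-stable, so it is a Schubert variety.

The Euler obstruction at the vertex of the cone over a smooth projective curve is the Euler characteristic of the complement of a general hyperplane section of the curve \cite{BLS}. For the twisted cubic this is $2-3=-1$.

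Let $Z\subset G_2/B'$ be the preimage of the cone, and let $Y=\{(gB',gz):g\in G_2,\ z\in Z\}$. This is an orbit closure of the diagonal subgroup $K$, and is a locally trivial bundle over $G_2/B'$ with fiber $Z$. Near any point of the diagonal, $Y$ is the product of a smooth variety and a neighborhood of the vertex of the cone. So $\Eu_Y=-1$ along the diagonal. The diagonal contains $w_0B$, and Lemma~\ref{eu-lem} shows that the conjecture fails for $Y$.
\end{proof}

Three questions remain open. We do not know whether the equivariant conjecture holds for $\GL_p\times\GL_q$, or for orbit closures with irreducible characteristic cycle. We do not know whether every orbit-finite action is positive. Finally, Theorem~\ref{count-thm} is a geometric count, and we have no cancellation-free combinatorial rule for $a_w(\cO)$ comparable to the known descriptions of atoms.

\appendix
\section{Index of symbols}\label{not-sect}

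\begin{center}
\begin{tabular}{l|ll}
Symbol & Meaning & \\ \hline
$X_w$, $\Omega_w$ & Schubert variety $\overline{Bw_0wB}/B$ and Schubert cell $BwB/B$ & \S1, \S\ref{sym-sect}\\
$a_w(\cO)$ & Coefficient of $[X_w]$ in $\csm(\cO)$ & \eqref{aw-eq}\\
$c_k(\cO)$ & Term of $\csm(\cO)$ of dimension $k$ & \eqref{log-eq}\\
$\cA(\cO)$ & Set of atoms of $\cO$ & \eqref{brion-eq}\\
$F$, $\cB(\cO)$ & Flag variety of the real roots, and its Schubert support & \S1, \S\ref{sym-sect}\\
$\ZZ(\sigma)$ & Localized top Chern class of a section & \S\ref{prelim-sect}\\
$\Sigma$, $W_Y$ & Spherical roots and little Weyl group & \S\ref{facts-sect}\\
$I$, $I_\cO$ & Inertia variety and its irreducible components & \S\ref{inertia-sect}\\
$\Gamma(\cO)$, $m(\cO,\cP)$ & Inertia cycle and its multiplicities & Def.~\ref{cycle-thmdef}\\
$P_{\mathrm{long}}$, $W_{\mathrm{long}}$ & Parabolic subgroups attached to long simple roots & \S\ref{rank-sect}\\
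$\Eu_Y$, $\cma(Y)$ & Local Euler obstruction and Chern--Mather class & \S\ref{mather-sect}
\end{tabular}
\end{center}

\end{document}
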